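\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{a4wide,enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{deft}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Fix}{Fix}
\newcommand{\clsp}{\overline{\mathrm{span}}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\conv}{\star}
\newcommand{\COP}{\Delta_u}
\newcommand{\lone}{L^1(\G)}
\newcommand{\linf}{L^\infty(\G)}
\newcommand{\MUG}{M^u(\G)}
\newcommand{\ruc}{\mathit{RUC}}
\newcommand{\luc}{\mathit{LUC}}
\newcommand{\uc}{\mathit{UC}}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

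\newenvironment{rlist}
{\begin{enumerate}[label=\textup{(\roman*)}, itemsep=0.5ex]}
{\end{enumerate}}

\begin{document}

\title[Fixed points of contractive quantum convolution operators]
{Short proofs of the fixed point theorems for contractive quantum measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent Neufang, Salmi, Skalski and Spronk determined when convolution by a contractive quantum measure on a locally compact quantum group $\G$ fixes a non-zero element of $\linf$ or of $C_0(\G)$, and described the fixed points in terms of a group-like unitary. We give short proofs of these theorems in full generality, based on the Hahn--Banach theorem and the equality case of the Cauchy--Schwarz inequality. The method also removes the SIN hypothesis from their result on fixed point spaces which are ternary rings of operators.
\end{abstract}
\maketitle

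Convolution by a probability measure on a locally compact group fixes the constant functions. Convolution by a complex measure $\omega$ of norm one may fix nothing but zero, and a non-zero fixed point forces the phase of $\omega$ to be compatible with the group law. Such questions are treated for groups and their duals in the monograph \cite{ChL}, and for states on locally compact quantum groups in \cite{KNR}.

Arbitrary contractive quantum measures $\omega$ on a locally compact quantum group $\G$ were studied by Neufang, Salmi, Skalski and Spronk in \cite{NSSS2}. That article singles out three principal results. Its Theorem 2.3 characterises the existence of non-zero fixed points in $\linf$ through the Ces\`aro averages of the convolution powers of $\omega$. Its Theorem 2.7 says that if $\omega$ is non-degenerate and has a non-zero left uniformly continuous fixed point, then the fixed points of $\omega$ and of $|\omega|$ differ by a group-like unitary. Its Proposition 4.3 characterises the existence of non-zero fixed points in $C_0(\G)$. We prove all three, with no additional hypotheses, as Theorems \ref{thm:linf}, \ref{thm:unitary} and \ref{thm:czero} below.

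The proofs in \cite{NSSS2} are organised around limit idempotents. They require a convolution product on the dual of the space $\ruc^u(\G)$, an $\ell^1$-decomposition of the resulting Banach algebra with a dichotomy for its contractive idempotents, and multiplicative domain computations in $C_0^u(\G)^{**}$. In the case of $C_0(\G)$ one must also identify the absolute value of the limit, and appeal to the structure theory of contractive idempotents \cite{NSSS1} and of idempotent states \cite{SaS}. We are not aware of other proofs; the analogue of the first theorem for operators on $L^2(\G)$, obtained in \cite{NeS}, also passes through limit idempotents.

None of these tools is used here. The first theorem reduces to the density of one subspace of $\lone$. The other two come from the following observation. Each power $\omega^{\conv k}$ is a coefficient $\la\pi_k(\cdot)\xi_k,\eta_k\ra$ of a representation with respect to unit vectors, so a contraction $w$ on which all these powers equal $1$ must carry $\xi_k$ to $\eta_k$. If $\omega$ is non-degenerate, this makes $w$ unitary and \emph{unique}, and uniqueness forces it to be group-like. If $w$ vanishes at infinity, then $ww^*$ fixes every $\eta_k$, which prevents the powers of $\omega$ from escaping to infinity.

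Several ingredients are inherited. The device of producing $w$ by slicing a fixed point with a functional that norms it is taken from \cite[Theorem 2.3]{NSSS1} and \cite{NSSS2}; for states compare \cite[Lemma 3.5]{KNR}. The routine implications which move fixed points from one space to another are also as in \cite{NSSS2}. The density argument is that of the classical mean ergodic theorem (see \cite[Chapter 2]{Kre}, and \cite{Wil}, \cite{NeS} for convolution algebras). Our contribution is to show that these ingredients, with the observation above, make up complete proofs.

Section 1 fixes the notation and lists the three standard facts on which the proofs rely. Section 2 contains the first two theorems, together with the answer to a question raised after \cite[Corollary 2.8]{NSSS2}. Section 3 deals with $C_0(\G)$. In Section 4 a classical example shows that left uniform continuity cannot be dropped from the second theorem.

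\section{Preliminaries}

\subsection{Locally compact quantum groups}

Throughout, $\G$ is a locally compact quantum group in the sense of \cite{KV}, with von Neumann algebra $\linf$, comultiplication $\Delta$, predual $\lone$ and reduced $C^*$-algebra $C_0(\G)$. We abbreviate the universal $C^*$-algebra of \cite{Kus} to
\[
A=C_0^u(\G),
\]
and write $\COP$ for its comultiplication and $\Lambda\colon A\to C_0(\G)$ for the reducing surjection. The space $\MUG=A^*$ is a Banach algebra under $\mu\conv\nu=(\mu\ot\nu)\circ\COP$, and $\MUG_1$ is its closed unit ball. Tensor products of $C^*$-algebras are minimal, and $\N=\{1,2,\dots\}$. We view the multiplier algebra $M(A)$ inside $A^{**}$, and extend functionals and non-degenerate $*$-homomorphisms to multipliers without changing notation. We put $y.\mu=\mu(\,\cdot\,y)$ and $\mu.y=\mu(y\,\cdot\,)$, and for positive $\mu$ we put $N_\mu=\{a\in A:\mu(a^*a)=0\}$.

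The following facts are standard.
\begin{enumerate}[label=(F\arabic*), itemsep=0.5ex]
\item Each of the sets $\COP(A)(1\ot A)$ and $\COP(A)(A\ot 1)$ spans a dense subspace of $A\ot A$ \cite[Section 6]{Kus}.
\item The isometric homomorphism $\phi\mapsto\phi\circ\Lambda$ identifies $\lone$ with a closed two-sided ideal of $\MUG$ \cite[Section 2]{KNR}.
\item For $x\in\linf$ and $\phi\in\lone$, the elements
\[
R^s_\phi(x)\colon\mu\mapsto(\mu\conv\phi)(x),\qquad
L^s_\phi(x)\colon\mu\mapsto(\phi\conv\mu)(x)
\]
of $A^{**}=\MUG^*$ belong to $M(A)$ \cite[Propositions 3.1 and 3.2]{KNR}.
\end{enumerate}
In terms of the half-universal left and right multiplicative unitaries $\mathbb{W}$ and $\mathbb{V}$, the elements in (F3) are the slices $(\id\ot\phi)(\mathbb{W}^*(1\ot x)\mathbb{W})$ and $(\phi\ot\id)(\mathbb{V}(x\ot1)\mathbb{V}^*)$. Thus the spaces of uniformly continuous elements used in \cite{NSSS2} are
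\[
\ruc^u(\G)=\clsp\{R^s_\phi(x)\},\qquad
\luc^u(\G)=\clsp\{L^s_\phi(x)\},\qquad
\ruc(\G)=\clsp\{(\id\ot\phi)\Delta(x)\},
\]
where $\phi$ ranges over $\lone$ and $x$ over $\linf$, and $\uc^u(\G)=\luc^u(\G)\cap\ruc^u(\G)$. Each of them contains $1$. Note also that $\Lambda(R^s_\phi(x))=(\id\ot\phi)\Delta(x)$.

\subsection{Convolution operators}

For $\mu\in\MUG$ let $L^u_\mu=(\mu\ot\id)\circ\COP$ and $R^u_\mu=(\id\ot\mu)\circ\COP$. These operators act on $M(A)$, and by (F1) they preserve $A$. Let $L_\mu\colon\linf\to\linf$ be the adjoint of $\phi\mapsto\mu\conv\phi$. For $\mu,\nu\in\MUG$, $\phi\in\lone$, $y\in M(A)$ and $x\in\linf$ we then have
\begin{equation}\label{eq:duality}
\nu(L^u_\mu(y))=(\mu\conv\nu)(y)=\mu(R^u_\nu(y)),\qquad
\phi(L_\mu(x))=(\mu\conv\phi)(x)=\mu(R^s_\phi(x)).
\end{equation}
The norm of each operator above is at most that of the functional in its subscript. After pairing with a functional, each of the next identities reduces to \eqref{eq:duality} and the associativity of $\conv$:
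\begin{align}
L_\nu L_\mu&=L_{\mu\conv\nu}, & L^u_\nu L^u_\mu&=L^u_{\mu\conv\nu},\label{eq:compose}\\
L^u_\mu R^s_\phi&=R^s_\phi L_\mu, & \Lambda L^u_\mu&=L_\mu\Lambda,\label{eq:intertwine}\\
R^u_\mu R^s_\phi&=R^s_{\mu\conv\phi}, & L^u_\mu L^s_\phi&=L^s_{\phi\conv\mu}.\label{eq:module}
\end{align}
In particular $L_\mu$ preserves $C_0(\G)$, and $R^u_\mu$ preserves $\ruc^u(\G)$. From \eqref{eq:duality} and \eqref{eq:compose} we obtain
\begin{equation}\label{eq:constant}
L^u_\omega(y)=y\quad\Longrightarrow\quad
\omega^{\conv k}(R^u_\nu(y))=\nu(y)\qquad(k\in\N,\ \nu\in\MUG).
\end{equation}
Finally, for $a,b\in A$ we have $R^s_\phi(\Lambda(a))=R^u_\phi(a)\in A$ and $R^u_{b.\phi}(a)=(\id\ot\phi)(\COP(a)(1\ot b))$, where $b.\phi\in\lone$. Hence (F1) gives
\begin{equation}\label{eq:span}
A=\clsp\{R^s_\phi(x):\phi\in\lone,\ x\in C_0(\G)\}\subseteq\ruc^u(\G).
\end{equation}
We may therefore regard $\MUG$ as a subspace of $\ruc^u(\G)^*$.

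\section{Fixed points in $\linf$}

Let $\omega\in\MUG_1$. We denote by $\Fix L_\omega\subseteq\linf$ and $\Fix L^u_\omega\subseteq M(A)$ the spaces of fixed points. The averages $S_n(\omega)=\frac1n\sum_{k=1}^n\omega^{\conv k}$ commute with $\omega$ and satisfy
\begin{equation}\label{eq:telescope}
\|S_n(\omega)-S_n(\omega)\conv\omega\|=\tfrac1n\|\omega-\omega^{\conv(n+1)}\|\le\tfrac2n .
\end{equation}
Their weak* limit in $\ruc^u(\G)^*$ along a free ultrafilter $p$ on $\N$ is denoted by $\wt\omega_p$.

The equivalence of (i)--(vi) below is \cite[Theorem 2.3]{NSSS2}. Condition (vii) takes over the role played there by the limit idempotent.

\begin{theorem}\label{thm:linf}
For $\omega\in\MUG_1$ the following conditions are equivalent:
\begin{rlist}
\item $\Fix L_\omega=\{0\}$;
\item $\Fix L_\omega\cap\ruc(\G)=\{0\}$;
\item $\Fix L^u_\omega\cap\ruc^u(\G)=\{0\}$;
\item $S_n(\omega)(y)\to0$ for every $y\in\ruc^u(\G)$;
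\item $\wt\omega_p$ vanishes for every free ultrafilter $p$;
\item $\wt\omega_p$ vanishes for at least one free ultrafilter $p$;
\item $\|S_n(\omega)\conv\phi\|\to0$ for every $\phi\in\lone$.
\end{rlist}
\end{theorem}

\begin{proof}
Let $0\ne x\in\Fix L_\omega$. As $\Delta$ is injective, there is $\phi\in\lone$ with $(\id\ot\phi)\Delta(x)\ne0$. By \eqref{eq:intertwine}, $R^s_\phi(x)$ and $\Lambda(R^s_\phi(x))$ are non-zero fixed points in $\ruc^u(\G)$ and $\ruc(\G)$ respectively. So each of (ii) and (iii) implies (i).

(i)$\implies$(vii): The annihilator of the subspace $\{\psi-\omega\conv\psi:\psi\in\lone\}$ is $\Fix L_\omega$, so this subspace is dense in $\lone$. The convergence holds on it by \eqref{eq:telescope}, and hence everywhere, since $\|S_n(\omega)\|\le1$.

(vii)$\implies$(iv): We have $S_n(\omega)(R^s_\phi(x))=(S_n(\omega)\conv\phi)(x)\to0$, and the elements $R^s_\phi(x)$ span a dense subspace of $\ruc^u(\G)$.

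(vi)$\implies$(iii): If $y\in\ruc^u(\G)$ is fixed by $L^u_\omega$, then \eqref{eq:constant} gives $\nu(y)=\wt\omega_p(R^u_\nu(y))=0$ for every $\nu\in\MUG$, so $y=0$.

The remaining implications (i)$\implies$(ii) and (iv)$\implies$(v)$\implies$(vi) are trivial.
\end{proof}

We turn to the structure of the fixed points. There are none besides $0$ if $\|\omega\|<1$, so let $\|\omega\|=1$. Write $\omega=z.|\omega|$ for the polar decomposition \cite[Theorem III.4.2]{Tak}; here $|\omega|$ is a state and $z\in A^{**}$ is a partial isometry such that $z^*z$ is the support of $|\omega|$. The left absolute value of $\omega$ is the state $|\omega|_\ell=|\omega|(z^*\cdot z)$. Following \cite{NSSS2}, we call $\omega$ \emph{non-degenerate} if no non-zero positive element of $A$ is annihilated by all $|\omega|^{\conv k}$, $k\in\N$, and the same is true for $|\omega|_\ell$.

Let $(\pi,\eta)$ be the GNS representation and cyclic vector of $|\omega|$, and let $\xi=\pi(z)\eta$. Define unit vectors and non-degenerate representations of $A$ by
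\[
\xi_k=\xi^{\ot k},\qquad\eta_k=\eta^{\ot k},\qquad
\pi_1=\pi,\qquad\pi_{k+1}=(\pi_k\ot\pi)\circ\COP\qquad(k\in\N).
\]
By the definition of convolution,
\begin{equation}\label{eq:coeff}
\omega^{\conv k}=\la\pi_k(\cdot)\xi_k,\eta_k\ra,\qquad
|\omega|^{\conv k}=\la\pi_k(\cdot)\eta_k,\eta_k\ra,\qquad
|\omega|_\ell^{\conv k}=\la\pi_k(\cdot)\xi_k,\xi_k\ra.
\end{equation}

\begin{deft}
Let $\omega\in\MUG_1$. An element $w\in M(A)$ is \emph{$\omega$-norming} if $\|w\|\le1$ and $\omega^{\conv k}(w)=1$ for all $k\in\N$.
\end{deft}

Such an element can exist only if $\|\omega\|=1$. Two vectors in the unit ball of a Hilbert space whose inner product is $1$ coincide. Every $\omega$-norming $w$ therefore satisfies
\begin{equation}\label{eq:key}
\pi_k(w)\xi_k=\eta_k,\qquad\pi_k(w^*)\eta_k=\xi_k\qquad(k\in\N).
\end{equation}

\begin{lem}\label{lem:unique}
Let $\omega\in\MUG_1$ be non-degenerate and let $w$ be $\omega$-norming. Then $w$ is the only $\omega$-norming element, it is unitary, $\omega=w^*.|\omega|$ and $\COP(w)=w\ot w$.
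\end{lem}

\begin{proof}
Suppose that $y\in M(A)$ and $\pi_k(y)\xi_k=0$ for all $k$. For each $a\in A$, all powers of $|\omega|_\ell$ then vanish on $(ay)^*ay\in A$, so $ay=0$. Hence $y=0$. The same holds with $\eta_k$ and $|\omega|$ in place of $\xi_k$ and $|\omega|_\ell$. By \eqref{eq:key} this applies to $1-w^*w$, to $1-ww^*$, and to $w-w'$ for any $\omega$-norming $w'$. Thus $w$ is unitary and unique. The equality $\xi=\pi(w^*)\eta$ gives $\omega=w^*.|\omega|$.

We now use uniqueness twice. The contraction $L^u_\omega(w)$ is $\omega$-norming, because $\omega^{\conv k}(L^u_\omega(w))=\omega^{\conv(k+1)}(w)=1$. Hence $L^u_\omega(w)=w$. Next let $\sigma$ be any state of $A$ and put $\nu=w^*.\sigma$. Then $\|\nu\|=\nu(w)=1$, so $R^u_\nu(w)$ is $\omega$-norming by \eqref{eq:constant}. Hence
\[
(\id\ot\sigma)\bigl(\COP(w)(1\ot w^*)\bigr)=R^u_\nu(w)=w=(\id\ot\sigma)(w\ot1).
\]
Slices by states separate the points of $M(A\ot A)$, so $\COP(w)(1\ot w^*)=w\ot1$.
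\end{proof}

The next result contains \cite[Theorem 2.7]{NSSS2}.

\begin{theorem}\label{thm:unitary}
Let $\omega\in\MUG_1$ be non-degenerate. Assume that $\Fix L^u_\omega\cap\luc^u(\G)\ne\{0\}$, or merely that an $\omega$-norming element exists. Then there is a unitary $v\in\uc^u(\G)$ with $\COP(v)=v\ot v$ and $\omega=v.|\omega|$, and for $u=\Lambda(v)$ we have
\[
\Fix L^u_\omega=(\Fix L^u_{|\omega|})v^*,\qquad
\Fix L_\omega=(\Fix L_{|\omega|})u^*.
\]
The first equality remains true if fixed points are taken in $\ruc^u(\G)$ or in $\luc^u(\G)$ instead of $M(A)$.
\end{theorem}

\begin{proof}
We first obtain an $\omega$-norming element from a fixed point $y\in\luc^u(\G)$ of norm one, by the usual introversion argument. Choose $m\in M(A)^*$ with $\|m\|=m(y)=1$, and define a contraction $T\colon M(A)\to A^{**}$ by $\mu\circ T=m\circ L^u_\mu$ for $\mu\in\MUG$. Given $x\in\linf$, let $x'\in\linf=\lone^*$ be the functional $\psi\mapsto m(L^s_\psi(x))$. By \eqref{eq:module},
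\[
\mu\bigl(T(L^s_\phi(x))\bigr)=m(L^s_{\phi\conv\mu}(x))=(\phi\conv\mu)(x')=\mu(L^s_\phi(x')).
\]
So $T$ preserves $\luc^u(\G)$, and $w=T(y)$ is a contraction in $M(A)$. It is $\omega$-norming, since $\omega^{\conv k}(w)=m(L^u_{\omega^{\conv k}}(y))=m(y)=1$.

Now let $w$ be any $\omega$-norming element and put $v=w^*$. By Lemma \ref{lem:unique}, $v$ is a group-like unitary and $\omega=v.|\omega|$. As $v$ is group-like,
\[
v.(\mu\conv\nu)=(v.\mu)\conv(v.\nu)\qquad(\mu,\nu\in\MUG).
\]
We also have $v.\phi=u.\phi$ for $\phi\in\lone$. By \eqref{eq:duality} and (F3), it follows that for all $y\in M(A)$, $x\in\linf$ and $\phi\in\lone$,
\begin{align*}
L^u_{|\omega|}(yv)&=L^u_\omega(y)v, & L_{|\omega|}(xu)&=L_\omega(x)u,\\
R^s_\phi(xu)&=R^s_{u.\phi}(x)v, & L^s_\phi(xu)&=L^s_{u.\phi}(x)v.
\end{align*}
The first line gives the two equalities of fixed point spaces. The second gives $\ruc^u(\G)v=\ruc^u(\G)$ and $\luc^u(\G)v=\luc^u(\G)$. This proves the last assertion, and shows that $v\in\uc^u(\G)$, as both spaces contain $1$.
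\end{proof}

A \emph{$W^*$-sub-TRO} of $\linf$ is a weak*-closed subspace $F$ with $FF^*F\subseteq F$. The following statement was proved in \cite[Corollary 2.8]{NSSS2} for universally SIN quantum groups, that is, under the assumption $\luc^u(\G)=\ruc^u(\G)$. Whether this assumption is needed was left open there.

\begin{cor}
Let $\G$ be any locally compact quantum group and let $\omega\in\MUG_1$ be non-degenerate. If $\Fix L_\omega$ is a non-zero $W^*$-sub-TRO of $\linf$, then it is spanned by a single group-like unitary.
\end{cor}

\begin{proof}
Take $0\ne x\in\Fix L_\omega$. By polynomial approximation the elements $x(x^*x+\frac1n)^{-1/2}$ lie in $\Fix L_\omega$. So does their weak* limit $x_0$, the partial isometry in the polar decomposition of $x$. For a unit vector $\zeta$ in the initial space of $x_0$, the functional $\phi=\la\,\cdot\,\zeta,x_0\zeta\ra\in\lone$ satisfies $\|\phi\|=\phi(x_0)=1$. By \eqref{eq:duality}, $R^s_\phi(x_0)$ is $\omega$-norming, so Theorem \ref{thm:unitary} applies. The space $\Fix L_{|\omega|}=(\Fix L_\omega)u$ is then a $W^*$-sub-TRO containing $1$, and hence an algebra. By \cite[Theorem 3.6]{KNR}, applied to the opposite quantum group, the fixed points of a non-degenerate state in $\MUG$ form a subalgebra of $\linf$ only if they are all scalar. Thus $\Fix L_\omega=\C u^*$.
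\end{proof}

\section{Fixed points in $C_0(\G)$}

On $A$ the Ces\`aro averages always converge. The argument is the standard one for a separately continuous product; compare \cite[Lemma 4.1]{NSSS2}.

\begin{lem}\label{lem:limit}
For every $\omega\in\MUG_1$ the sequence $S_n(\omega)$ has a weak* limit $\wt\omega\in\MUG_1$, and $\wt\omega\conv\omega=\wt\omega=\wt\omega\conv\wt\omega$.
\end{lem}

\begin{proof}
Since $L^u_\mu$ and $R^u_\mu$ preserve $A$, the product of $\MUG$ is separately weak*-continuous. Let $\rho$ and $\rho'$ be cluster points of the sequence in the weak*-compact set $\MUG_1$. By \eqref{eq:telescope}, $\rho\conv\omega=\rho$ and $\omega\conv\rho'=\rho'$. Hence $\rho\conv S_n(\omega)=\rho$ and $S_n(\omega)\conv\rho'=\rho'$ for all $n$, and in the limit $\rho=\rho\conv\rho'=\rho'$.
\end{proof}

The equivalences below are \cite[Proposition 4.3]{NSSS2}.

\begin{theorem}\label{thm:czero}
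For $\omega\in\MUG_1$ the following conditions are equivalent:
\begin{rlist}
\item $S_n(\omega)$ does not tend to $0$ in the weak* topology of $\MUG$;
\item $\wt\omega_p$ belongs to $\MUG$ and is a non-zero contractive idempotent, for some \textup{(}equivalently, every\textup{)} free ultrafilter $p$;
\item $\Fix L^u_\omega\cap A\ne\{0\}$;
\item $\Fix L_\omega\cap C_0(\G)\ne\{0\}$;
\item $\tau\conv\omega=\tau$ for some non-zero $\tau\in\MUG$;
\item $\Fix L_\omega\ne\{0\}$, and some $e\in A_+$ satisfies
\[
|\omega|^{\conv k}.e=e.|\omega|^{\conv k}=|\omega|^{\conv k},\qquad
ae-a\in N_{|\omega|^{\conv k}}\qquad(k\in\N,\ a\in A).
\]
\end{rlist}
When they hold, $S_n(\omega)(y)\to\wt\omega(y)$ for every $y\in M(A)$.
\end{theorem}

\begin{proof}
All six conditions fail if $\|\omega\|<1$, so let $\|\omega\|=1$. For $e\in A_+$ the displayed requirements in (vi) are equivalent to
\begin{equation}\label{eq:tight}
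\pi_k(e)\eta_k=\eta_k\qquad(k\in\N).
\end{equation}
Indeed, \eqref{eq:tight} implies each of them by \eqref{eq:coeff}. Conversely, the last of them says that the non-degenerate algebra $\pi_k(A)$ annihilates $\pi_k(e)\eta_k-\eta_k$.

(i)$\implies$(v): By Lemma \ref{lem:limit} we can choose $\tau=\wt\omega$.

(v)$\implies$(iv): By \eqref{eq:span} there are $x\in C_0(\G)$ and $\phi\in\lone$ with $\phi(L_\tau(x))=\tau(R^s_\phi(x))\ne0$. The non-zero element $L_\tau(x)\in C_0(\G)$ is fixed by $L_\omega$, by \eqref{eq:compose}.

(iv)$\implies$(iii): If $x\in C_0(\G)$, then the non-zero fixed point $R^s_\phi(x)$ found at the start of the proof of Theorem \ref{thm:linf} lies in $A$.

(iii)$\implies$(vi): As $A\subseteq\ruc^u(\G)$, Theorem \ref{thm:linf} gives $\Fix L_\omega\ne\{0\}$. Let $y\in A$ be a fixed point of norm one, and choose $\nu\in\MUG$ with $\|\nu\|=\nu(y)=1$. By \eqref{eq:constant}, $w=R^u_\nu(y)\in A$ is $\omega$-norming. By \eqref{eq:key}, $e=ww^*$ satisfies \eqref{eq:tight}.

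(vi)$\implies$(ii) for every $p$: By \eqref{eq:coeff} and \eqref{eq:tight} we have $\omega^{\conv k}.e=\omega^{\conv k}$ for all $k$, and so $\wt\omega.e=\wt\omega$. For $y\in M(A)$ the product $ey$ lies in $A$, whence
\[
S_n(\omega)(y)=S_n(\omega)(ey)\longrightarrow\wt\omega(ey)=\wt\omega(y).
\]
This proves the last assertion of the theorem, and shows that every $\wt\omega_p$ equals the contractive idempotent $\wt\omega\in\MUG$. It is non-zero by Theorem \ref{thm:linf}, because $\Fix L_\omega\ne\{0\}$.

(ii) for some $p$ $\implies$(i): A non-zero element of $\MUG$ does not vanish on $A$.
\end{proof}

\section{Classical case}

Nothing above depends on this section. We show by an example that in Theorem \ref{thm:unitary} it is not enough to have a non-zero fixed point in $\linf$, or equivalently in $\ruc^u(\G)$. For a locally compact group $G$ we have $L_\omega(f)(t)=\int_G f(st)\,d\omega(s)$, and the group-like unitaries are the continuous characters. A measure $\omega$ is non-degenerate when its support generates a dense subsemigroup. The example is a signed version of a lamplighter walk with drift, in the spirit of \cite{KaV}.

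\begin{example}
Let $K=\mathbb{F}_2((X))$ be the locally compact field of Laurent series $b=\sum_jb_jX^j$. Let $G=K\rtimes\mathbb{Z}$, with the product $(b,m)(c,n)=(b+X^mc,m+n)$. Put $\alpha=(0,1)$, $\beta=(1,0)$ and
\[
\omega=\tfrac12\delta_\alpha+\tfrac13\delta_{\alpha^{-1}}-\tfrac16\delta_\beta.
\]
Then $\|\omega\|=1$, and $\omega$ is non-degenerate because the semigroup generated by its support is $\mathbb{F}_2[X,X^{-1}]\rtimes\mathbb{Z}$. Define a non-zero bounded continuous function on $G$ by
\[
f(b,m)=(-1)^{\sum_{j<m}b_j}\,g(m),\qquad
g(m)=\begin{cases}2^m,&m\le1,\\ 4-3(2/3)^m,&m\ge0;\end{cases}
\]
the two formulas for $g$ agree at $m=0$ and $m=1$. Left multiplication of $(b,m)$ by $\alpha^{\pm1}$ preserves the sign factor, while left multiplication by $\beta$ reverses it exactly when $m\ge1$. The equation $L_\omega(f)=f$ therefore reads
\[
g(m)=\tfrac12g(m+1)+\tfrac13g(m-1)\pm\tfrac16g(m),
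\]
with the plus sign for $m\ge1$ and the minus sign for $m\le0$. It holds, since $1$ and $(2/3)^m$ solve the recurrence with the plus sign, and $2^m$ solves it with the minus sign.

The conclusion of Theorem \ref{thm:unitary} would provide a continuous character $\chi\in\Fix L_\omega$. Then $\int\chi\,d\omega=1$, which forces $\chi(\beta)=-1$. This is impossible, because the conjugates $\alpha^n\beta\alpha^{-n}=(X^n,0)$ converge to the identity of $G$.
\end{example}

\end{document}
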